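# Lifting by Colors and Proportional Box-Contact Representation of Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study contact representations of graphs by axis-aligned boxes in 3D whose volumes are prescribed in advance. Such representations were known for planar 3-trees and nested outerplanar graphs, while general planar graphs required unions of two boxes. We show that single boxes suffice for every planar graph and every choice of positive volumes. The representation is computed with a linear number of arithmetic operations, and its pattern of contacts does not depend on the volumes. The proof lifts the boxes according to integer vertex colors, read on an exponential scale. The result does not extend to all contact graphs of boxes: one such graph on ten vertices has no representation with equal volumes.

## 1 Introduction

In a contact representation, the vertices of a graph are geometric objects and the edges are their common boundaries. When the vertices carry weights, it is natural to show the weights by the sizes of the objects, as in a cartogram. In the plane, rectangles are too rigid for this task. In 3D, every planar graph is a contact graph of boxes [10], and one may ask whether the volumes of these boxes can be chosen freely. Alam, Kaufmann and Kobourov [4] proved this for two subclasses of planar graphs and left the general case open. In this paper we settle it.

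Our construction resembles the lifting technique of Alam et al. [2]. They take co-planar unit cubes and raise each cube by the color of its vertex. Neighboring cubes with near colors stay in contact, and those with far colors are pulled apart. All cubes have the same height, so a single threshold decides what "near" means.

With prescribed volumes there is no common height. We therefore let the color $c$ of a vertex determine the height of its box only roughly: the height is $K^{c}$ times a bounded factor, where $K$ is large. The colors then still decide which contacts survive, whatever the factors are. We do this along all three axes, using three colorings whose sum is the same at every vertex. Without the factors all boxes have the same volume, and the factors supply the weights.

### 1.1 Problem Definition

A *box* in $\mathbb R^d$ is a product of $d$ closed intervals of positive length. A *box-contact representation* of a graph $G=(V,E)$ assigns a box $B(v)$ to each vertex so that

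- the boxes of adjacent vertices meet in a $(d-1)$-dimensional piece of their boundaries, and
- the boxes of non-adjacent vertices are disjoint.

Thus all contacts are *proper*. Unless stated otherwise, $d=3$. The *footprint* of a box is its projection to the first two axes. The *contact pattern* of a representation records, for each edge, which two facets touch.

Given $w:V\to\mathbb R_{>0}$, a representation is *proportional* if $\operatorname{vol}B(v)=\lambda w(v)$ for all $v$ and some $\lambda>0$. Scaling turns $\lambda$ into $1$. For the same reason we may assume that all weights lie in an interval $[1,W]$.

**Problem 1 (Proportional Box-Contact Problem).** Does every planar graph have a proportional box-contact representation for every weight function?

A stronger requirement is that the combinatorial structure be fixed before the weights are known.

**Problem 2 (Volume-Universality Problem).** Does every planar graph have a single contact pattern that can be realized proportionally for every weight function?

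### 1.2 Related Work

In the plane, prescribed areas need shapes more complex than rectangles. Rectilinear polygons with eight sides are sufficient, and sometimes necessary, for partitioning a rectangle according to a weighted triangulation [1]. Eppstein et al. [6] characterize the rectangular layouts that can realize all area assignments, which they call *area-universal*. Problem 2 asks for an analogue in 3D.

Thomassen [10] proved that every planar graph has a box-contact representation. Constructions based on Schnyder woods [9] were given by Felsner and Francis [8] and by Bremner et al. [5]. The boxes of Section 3 are of this known type; what is new is the choice of their coordinates. Felsner and Francis also represent planar graphs by cubes, with contacts that need not be proper. None of these results controls the volumes.

The weighted problem in 3D was studied by Alam et al. [3], who obtain proportional representations of planar graphs by L-shapes, that is, unions of two boxes. The closest result to ours is [4], which uses single boxes for planar 3-trees and nested outerplanar graphs. Its constructions follow the recursive structure of these two classes.

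### 1.3 Our Contribution

1. We answer Problems 1 and 2 affirmatively. The construction takes $O(n)$ arithmetic operations for an $n$-vertex planar graph (Theorem 2).
2. We show that volume may be replaced by mass under any densities bounded above and below by positive constants. Moreover, every contact can be made to cover almost a whole facet (Theorem 3).
3. We show that Theorem 2 fails for general contact graphs of boxes, although one extra dimension always suffices. We also show that the exponential side lengths in our construction are inherent in the method (Theorem 4).

Table 1 compares these results with earlier ones.

| Graph class | Earlier shapes | This paper |
|---|---|---|
| Planar 3-trees | boxes [4] | boxes |
| Nested outerplanar graphs | boxes [4] | boxes |
| All planar graphs | L-shapes [3] | **boxes** |
| All contact graphs of boxes in 3D | – | boxes do not suffice |

**Table 1.** Shapes for contact representations in 3D with arbitrary prescribed volumes.

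## 2 Lifting Boxes of Prescribed Heights

We begin with two ways of giving boxes prescribed heights along one axis.

### 2.1 Prisms

If all boxes may stand on a common floor, their heights are unconstrained. This is a folklore observation.

**Lemma 1.** *If $G$ has a box-contact representation in $\mathbb R^d$, then for every weight function it has a proportional one in $\mathbb R^{d+1}$.*

*Proof.* Replace $B(v)$ by $B(v)\times[0,\,w(v)/\operatorname{vol}B(v)]$. Any two of the new intervals overlap in positive length, so contacts and non-contacts are preserved. ∎

This handles the contact graphs of rectangles. In general, some boxes must stand on others. Changing the height of one box then moves everything above it, which may create or destroy contacts.

### 2.2 Stacks

The next lemma controls this effect. In its setting, $t(v)$ is the level of the top of $v$, and $v$ stands on its parent.

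**Lemma 2 (Lifting).** *Let $F$ be a tree with root $a$ and parent map $\pi$. Let $c$ be an integer coloring of $F$ with $c(a)=0$ and $c(\pi(v))<c(v)$ for all $v\ne a$. Let $M\ge1$ and $K\ge M+1$, and choose any factors $m(v)\in[1,M]$. Define*

$$t(a)=0,\qquad t(v)=t(\pi(v))+m(v)K^{c(v)}.$$

*Then every vertex $v$ satisfies*

$$t(v)<\frac{M}{K-1}\,K^{c(v)+1}\le K^{c(v)+1}.\tag{1}$$

*Moreover, $c(u)<c(v)$ implies $t(u)<t(v)$ for any two vertices $u,v$.*

*Proof.* The colors on the path from $v$ to the root are distinct and at most $c(v)$. Hence $t(v)\le M\sum_{k=1}^{c(v)}K^k$, which gives (1). If $c(u)<c(v)$, then $v$ is not the root, and

$$t(u)<K^{c(u)+1}\le K^{c(v)}\le t(v).\qquad∎$$

Note that $u$ and $v$ need not lie on a common path to the root. The coloring orders the tops of different stacks as well, and it does so for every choice of the factors.

## 3 Three Colorings of a Planar Graph

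In this section we find one tree and one coloring for each axis. We first reduce to triangulations.

**Lemma 3.** *Every planar graph $G$ with $n\ge1$ vertices is an induced subgraph of a plane triangulation $T$ with at most $4n+3$ vertices, in which all vertices of $G$ are inner vertices. Such a $T$ can be found in $O(n)$ time.*

*Proof.* Draw $G$ inside a new triangle and add edges until the graph is a triangulation with this outer face. At most $3n$ of the added edges join two vertices of $G$. Treat these edges one at a time. If $uv$ is such an edge, with incident faces $uvx$ and $uvy$, delete it and insert a new vertex adjacent to $u,x,v,y$. This keeps the graph a triangulation and creates no edge between old vertices. All steps take linear time in total by standard algorithms. ∎

We use the following form of Schnyder's theorem; see also [7, Chapter 2]. The vertices $v^i$ are the out-neighbors of $v$ in a Schnyder wood, and $p_i(v)$ is the number of faces in the $i$-th region of $v$.

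**Theorem 1 (Schnyder [9]).** *Let $T$ be a plane triangulation with $N\ge4$ vertices and outer vertices $a_1,a_2,a_3$, and let $S=2N-5$. In $O(N)$ time one can find non-negative integers $p_1(v),p_2(v),p_3(v)$ for every vertex $v$, and neighbors $v^1,v^2,v^3$ of every inner vertex $v$, such that:*

1. *$p_1(v)+p_2(v)+p_3(v)=S$ for every $v$. We have $p_i(a_i)=S$, and all three numbers are positive at inner vertices.*
2. *Every inner edge equals $vv^i$ for exactly one pair $(v,i)$. Further, $p_i(v^i)>p_i(v)$, and $p_j(v^i)<p_j(v)$ for $j\ne i$.*
3. *For every edge $uv$ and every vertex $z\notin\{u,v\}$, there is an index $i$ with $p_i(z)>\max\{p_i(u),p_i(v)\}$.*

Define the *colors* $c_i(v)=S-p_i(v)$. In terms of colors the three properties read as follows.

- **(C1)** $c_1(v)+c_2(v)+c_3(v)=2S$ and $c_i(a_i)=0$. At an inner vertex $v$ we have $0<c_i(v)<S$.
- **(C2)** $c_i(v^i)<c_i(v)$, and $c_j(v^i)>c_j(v)$ for $j\ne i$.
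- **(C3)** For every edge $uv$ and $z\notin\{u,v\}$, some $i$ satisfies $c_i(z)<\min\{c_i(u),c_i(v)\}$.

Since $p_i(v^i)>0$, the vertex $v^i$ is either inner or equal to $a_i$. By (C2), the edges $vv^i$ therefore form a tree $F_i$, rooted at $a_i$, on the inner vertices and $a_i$. The pair $(F_i,c_i)$ meets the hypotheses of Lemma 2.

A *monotone placement* consists of three real functions $t_i$, each defined on $F_i$, such that $c_i(u)<c_i(v)$ implies $t_i(u)<t_i(v)$. It assigns to each inner vertex the box

$$B(v)=I_1(v)\times I_2(v)\times I_3(v),\qquad I_i(v)=[\,t_i(v^i),\,t_i(v)\,].$$

These intervals have positive length by (C2).

**Lemma 4.** *For every monotone placement, the boxes $B(v)$ form a box-contact representation of the subgraph of $T$ induced by the inner vertices. If $u=v^i$ is inner, then the lower facet of $B(v)$ along axis $i$ touches the upper facet of $B(u)$. In this case, for $j\ne i$,*

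$$c_j(u^j)<c_j(v)<c_j(u).\tag{2}$$

*Proof.* Let $u$ and $v$ be distinct inner vertices.

**Case 1: $u$ and $v$ are not adjacent.** In at least two of the three colorings, the same one of the two vertices has a color at least as large as the other. So we may assume that, for some $i$, we have $c_j(u)\ge c_j(v)$ for both indices $j\neq i$.

Apply (C3) to the edge $vv^i$ and the vertex $u$. The index it provides cannot be one of these two, so $c_i(u)<c_i(v^i)$. Hence $t_i(u)<t_i(v^i)$. The interval $I_i(u)$ lies strictly below $I_i(v)$, and the boxes are disjoint.

**Case 2: $u$ and $v$ are adjacent.** We may assume that $u=v^i$. Then $I_i(u)$ ends at $t_i(u)$, which is where $I_i(v)$ begins.

Let $j\ne i$. By (C2) we have $c_j(v)<c_j(u)$. The edge $uv$ is already labeled by the pair $(v,i)$, so $u^j\ne v$. Apply (C3) to the edge $uv$ and the vertex $u^j$. By (C2) we have $c_k(u^j)>c_k(u)$ for $k\ne j$, so the index it provides is $j$. Thus $c_j(u^j)<c_j(v)$, which proves (2).

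It follows that $t_j(u^j)<t_j(v)<t_j(u)$. The upper end of $I_j(v)$ is interior to $I_j(u)$, so these intervals overlap in positive length. This holds for both indices $j\ne i$, and the boxes meet in a rectangle of positive area. ∎

## 4 Proportional Representations of Planar Graphs

We now combine the lemmas. Let $G$ be a planar graph with weights in $[1,W]$. Take the triangulation $T$ of Lemma 3, give weight $1$ to its added inner vertices, and compute the trees $F_i$ and the colors $c_i$.

**Lemma 5.** *Let $M\ge1$ and $K\ge M+1$. For every inner vertex $v$, choose any $m(v)\in[1,M]$. Then $G$ has a box-contact representation in which $B(v)$ has side lengths*

$$K^{c_1(v)},\qquad K^{c_2(v)},\qquad m(v)K^{c_3(v)},$$

*and hence volume $m(v)K^{2S}$. The contact pattern depends only on $T$ and its trees $F_i$.*

*Proof.* Apply Lemma 2 to $(F_1,c_1)$ and $(F_2,c_2)$ with all factors equal to $1$, and to $(F_3,c_3)$ with the factors $m(v)$. The resulting functions $t_1,t_2,t_3$ form a monotone placement. By Lemma 4 we obtain a representation with the contact pattern described there. Deleting the boxes of the added vertices leaves a representation of $G$, because $G$ is an induced subgraph. The volume is given by (C1). ∎

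Once $K$ is fixed, so are the footprints. Along the third axis, each box has the height that its volume dictates and is lifted to the top of its parent. As in [2], this lift keeps the edges of $G$ in contact and separates the non-adjacent pairs whose footprints meet.

**Theorem 2.** *Every $n$-vertex planar graph has a contact pattern that is realized by a proportional box-contact representation for every positive weight function. The representation can be computed with $O(n)$ arithmetic operations. For integer weights in $[1,W]$, all coordinates are integers with $O(n\log(W+1))$ bits.*

*Proof.* Use Lemma 5 with $M=W$, $K=W+1$ and $m=w$. Each box has volume $K^{2S}w(v)$, and the contact pattern does not depend on $w$.

We have $S\le8n+1$, so the powers $K^0,\dots,K^S$ can be tabulated with $O(n)$ multiplications. One traversal of each tree $F_i$ then gives $t_i$. For integer data the values $t_i(v)$ are integers, and they lie in $[0,K^S)$ by (1) and (C1). ∎

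**Corollary 1.** *Every planar graph has a box-contact representation by boxes of equal volume.*

The freedom left in Lemma 5 gives more. The factor $m(v)$ may depend on where the box ends up, and $K$ may be larger than necessary.

**Theorem 3.** *Let $G$ be a planar graph with positive weights $w$, and let $0<\varepsilon\le1$ and $0<\alpha\le\beta$. For each vertex $v$, let $\rho_v:\mathbb R^3\to[\alpha,\beta]$ be measurable. Then $G$ has a box-contact representation such that*

1. *$\int_{B(v)}\rho_v=w(v)$ for every vertex $v$, and*
2. *every contact covers at least a $(1-\varepsilon)$-fraction of a facet of one of its two boxes.*

*Proof.* Multiplying all weights and densities by a common constant, we may assume that the weights lie in $[1,W]$. Give the added vertices of $T$ weight $1$ and density $\beta$. Put $M=\beta W/\alpha$ and $K=1+2M/\varepsilon$. Scale the construction of Lemma 5 uniformly so that the box of $v$ has volume $m(v)/\beta$.

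We choose the factors in order of increasing $c_3$. When we reach $v$, its footprint and its bottom level are already determined. The integral of $\rho_v$ over its box is a continuous function of $m(v)$. It is at most $1$ when $m(v)=1$, and at least $\alpha M/\beta=W$ when $m(v)=M$. Hence some $m(v)\in[1,M]$ gives the value $w(v)$. Lemma 5 applies to the factors so obtained, which proves the first claim.

For the second claim we use the unscaled coordinates. Let $u=v^i$ be inner and let $j\ne i$. By (2), the part of $I_j(v)$ outside $I_j(u)$ is contained in $[0,t_j(u^j)]$. By (1) and (2),

$$t_j(u^j)<\frac{M}{K-1}K^{c_j(v)}\le\frac\varepsilon2\,|I_j(v)|.$$

So the contact covers at least a fraction $(1-\varepsilon/2)^2\ge1-\varepsilon$ of the lower facet of $B(v)$ along axis $i$. ∎

## 5 Limits of Proportional Representation

### 5.1 Non-Planar Graphs

One might hope that every box-contact representation can be adjusted to given volumes. We show that this is false, even if the contact pattern may change. The idea is to enclose a layout of four rectangles that is not area-universal [6] between a floor and a ceiling.

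Let $H$ be the following graph on ten vertices.

- Six *walls* $X^\pm,Y^\pm,Z^\pm$ are pairwise adjacent, except for the pairs $X^-X^+$, $Y^-Y^+$ and $Z^-Z^+$.
- Four vertices $P,Q,R,U$ are pairwise adjacent, except for the pair $QR$. Each of them is adjacent to $Z^-$ and $Z^+$.
- The remaining edges join $P$ to $X^-,Y^-$; $\;Q$ to $X^+,Y^-$; $\;R$ to $X^-,Y^+$; and $U$ to $X^+,Y^+$.

**Lemma 6.** *The graph $H$ has a box-contact representation. In every such representation,*

$$\operatorname{vol}B(P)\cdot\operatorname{vol}B(U)>\operatorname{vol}B(Q)\cdot\operatorname{vol}B(R).$$

*Proof.* For existence, use the following footprints, each with $z$-interval $[0,3]$:

| Vertex | Footprint | Vertex | Footprint |
|---|---|---|---|
| $P$ | $[0,1]\times[0,2]$ | $X^-$ | $[-1,0]\times[0,3]$ |
| $Q$ | $[1,3]\times[0,1]$ | $X^+$ | $[3,4]\times[0,3]$ |
| $R$ | $[0,1]\times[2,3]$ | $Y^-$ | $[-1,4]\times[-1,0]$ |
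| $U$ | $[1,3]\times[1,3]$ | $Y^+$ | $[-1,4]\times[3,4]$ |

Add the boxes $[-1,4]^2\times[-1,0]$ for $Z^-$ and $[-1,4]^2\times[3,4]$ for $Z^+$.

Now take any representation. Each non-adjacent pair of walls is separated along some axis. On that axis, every common neighbor of the pair covers the gap between them. Hence the three pairs use three different axes.

Permuting, reflecting, translating and scaling the axes preserves volume ratios. So we may assume that $X^-$ ends at $x=0$ and $X^+$ begins at $x=1$, and likewise for $Y^\pm$ and $Z^\pm$. Each wall then covers $[0,1]$ on its other two axes.

The eight boxes other than those of $Z^\pm$ all cover $[0,1]$ on the $z$-axis. Their footprints therefore have disjoint interiors, and they meet in a segment of positive length for adjacent vertices. We denote each footprint by the name of its vertex.

The boundary of the square $\Omega=[0,1]^2$ is lined from outside by $X^\pm$ and $Y^\pm$. Thus each of $P,Q,R,U$ either lies in $\Omega$ or avoids its interior, and rectangles of different kinds cannot share a segment. Since these four vertices induce a connected graph, they are all of the same kind.

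Suppose that all four avoid the interior of $\Omega$. As $P$ meets $X^-$ and $Y^-$, it lies in $\{x\le0\}$ or in $\{y\le0\}$. By symmetry assume the former. Similarly $U$ lies in $\{x\ge1\}$ or in $\{y\ge1\}$, and it must be the latter because $U$ meets $P$. Now $Q$ meets $P$ and $X^+$, and also $Y^-$ and $U$. Hence $Q$ contains $\Omega$, a contradiction.

So all four footprints lie in $\Omega$, which is contained in the footprints of $Z^\pm$. The four boxes therefore have $z$-interval exactly $[0,1]$. Each footprint contains the corner of $\Omega$ between its two walls. Let the side lengths along $x$ and $y$ be $p,p'$ for $P$, and similarly for $Q,R,U$. The contacts $PQ$, $RU$, $PR$ and $QU$ give

$$p+q=r+u=p'+r'=q'+u'=1.$$

By symmetry we may assume that $P$ and $U$ touch along the $x$-axis direction, so that $p+u=1$ and $p'+u'>1$. Then $p=r$, $u=q$, $p'>q'$ and $u'>r'$. Hence $pp'uu'>qq'rr'$. ∎

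### 5.2 Side Lengths

The side lengths in Theorem 2 may differ by a factor exponential in $n$. No better choice of monotone placement avoids this.

**Lemma 7.** *For all $k\ge2$ and $W\ge1$ there is a plane triangulation with $2k$ inner vertices, weighted by $1$ and $W$, with the following property. In every proportional monotone placement, two parallel box sides have length ratio greater than $(W+1)^{k-1}$.*

*Proof.* Start with the triangle $a_1a_2a_3$ and put $v_0=a_2$. For $j=1,\dots,k$, insert $v_j$ into the face $a_1v_{j-1}a_3$, and then insert $u_j$ into the face $v_jv_{j-1}a_3$. Let $w(v_j)=1$ and $w(u_j)=W$.

We first determine the trees. An edge from an inner vertex to $a_i$ belongs to $F_i$, and the three neighbors of $u_j$ are its three parents. Working down from $j=k$, the parents of $v_j$ in $F_1,F_2,F_3$ are therefore $a_1,v_{j-1},a_3$. In particular $c_2(v_{j-1})<c_2(v_j)$. By (C2), the parents of $u_j$ must then be $v_j,v_{j-1},a_3$, in this order.

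Write $h_i(v)=|I_i(v)|$. Along axes 2 and 3, the boxes of $u_j$ and $v_j$ have the same bottom level, and $u_j$ has the smaller color by (C2). Thus $h_2(u_j)<h_2(v_j)$ and $h_3(u_j)<h_3(v_j)$. Proportionality now gives $h_1(u_j)>Wh_1(v_j)$.

For $j\ge2$, property (C2) also gives $c_1(u_j)<c_1(v_{j-1})$. Along axis 1, the box of $u_j$ stands on that of $v_j$, while $v_j$ and $v_{j-1}$ have the same bottom level. Therefore

$$h_1(v_{j-1})>h_1(v_j)+h_1(u_j)>(W+1)\,h_1(v_j).$$

Multiplying these inequalities for $j=2,\dots,k$ proves the lemma. ∎

Lemmas 1, 6 and 7 together give the following.

**Theorem 4.** *Every contact graph of boxes in $\mathbb R^3$ has a proportional representation in $\mathbb R^4$, but some have no equal-volume representation in $\mathbb R^3$. For $n$-vertex plane triangulations with weights in $[1,W]$, the smallest ratio between parallel side lengths attainable by proportional monotone placements is $(W+1)^{\Theta(n)}$ in the worst case.*

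The upper bound in the second statement is the construction of Theorem 2. The lower bound concerns monotone placements only, not arbitrary representations.

## 6 Conclusion and Open Problems

We showed that every planar graph has a proper contact representation by boxes of arbitrary prescribed volumes, with a contact pattern independent of the volumes. The proof lifts the boxes by three vertex colorings of constant sum. Several questions remain.

1. Does every planar graph have an equal-volume representation whose side lengths differ by only a polynomial factor? By Lemma 7, monotone placements cannot achieve this.
2. Our boxes may fill only a tiny part of their bounding box. How large a fraction can be guaranteed?
3. Which planar graphs have box-contact representations with arbitrary prescribed contact areas?
4. Which non-planar graphs have proportional box-contact representations for all weights, and can they be recognized efficiently?

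## References

1. M. J. Alam, T. Biedl, S. Felsner, M. Kaufmann, S. G. Kobourov, and T. Ueckerdt. Computing cartograms with optimal complexity. *Discrete & Computational Geometry*, 50(3):784–810, 2013.
2. M. J. Alam, S. Chaplick, G. Fijavž, M. Kaufmann, S. G. Kobourov, and S. Pupyrev. Threshold-coloring and unit-cube contact representation of graphs. arXiv:1302.6183, 2013.
3. M. J. Alam, S. G. Kobourov, G. Liotta, S. Pupyrev, and S. Veeramoni. 3D proportional contact representations of graphs. In *Information, Intelligence, Systems and Applications (IISA)*, 2014.
4. M. J. Alam, M. Kaufmann, and S. G. Kobourov. On contact graphs with cubes and proportional boxes. In *SOFSEM*, 2016. arXiv:1510.02484.
5. D. Bremner, W. Evans, F. Frati, L. Heyer, S. G. Kobourov, W. Lenhart, G. Liotta, D. Rappaport, and S. Whitesides. On representing graphs by touching cuboids. In *Graph Drawing*, 2012.
6. D. Eppstein, E. Mumford, B. Speckmann, and K. Verbeek. Area-universal and constrained rectangular layouts. *SIAM Journal on Computing*, 41(3):537–564, 2012.
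7. S. Felsner. *Geometric Graphs and Arrangements*. Vieweg, 2004.
8. S. Felsner and M. C. Francis. Contact representations of planar graphs with cubes. In *Symposium on Computational Geometry*, 2011.
9. W. Schnyder. Embedding planar graphs on the grid. In *Symposium on Discrete Algorithms*, pages 138–148, 1990.
10. C. Thomassen. Interval representations of planar graphs. *Journal of Combinatorial Theory, Series B*, 40(1):9–20, 1986.
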